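\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\ps}{[\![t]\!]}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\av}{av}
\begin{document}
\begin{center}
{\Large\bf Isomorphism types of torsion contraction groups:\\[1.3mm]
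counting, rigidity and classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
We consider locally compact contraction groups $(G,\alpha)$ which are torsion groups, sorted by the module $n$ of $\alpha^{-1}$. Gl\"ockner and Willis found uncountably many isomorphism types when $n$ is the square of a prime. We treat every $n$. For an explicit set of squarefree $n$, the only examples are restricted powers of finite groups. For all other $n$ there are continuum many examples, no two of which are locally isomorphic or isomorphic as abstract groups. A classification by real invariants exists if and only if $n$ is cube-free. We also show that the groups of Gl\"ockner and Willis are pairwise not locally isomorphic for odd primes. For the prime $2$ this fails, but only for periodic parameters.
\end{abstract}
{\bf Classification:} Primary 22D05; secondary 03E15, 20E22, 20E36, 20F18\\[5mm]
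{\bf\Large Introduction and statement of results}\\[4mm]
Let $\alpha$ be an automorphism of a locally compact group $G$ with $\alpha^k(x)\to e$ for all $x\in G$. Such a \emph{contraction group} splits into a real Lie group, finitely many $p$-adic Lie groups and a torsion group (see \cite{Sie,GW1,GW2}). This article concerns the torsion factor. Its basic invariant is the \emph{module} $[U:\alpha(U)]$, where $U$ is any compact open subgroup with $\alpha(U)\sub U$. The simplest examples of module $n$ are the groups $F\ls:=F^{(-\N)}\times F^{\N_0}$ with the right shift, for $F$ a group of order~$n$.

For each prime $p$, Gl\"ockner and Willis \cite[Theorems~B and~8.1]{GW2} constructed central extensions $H_s$ of $K:=\bF_p\ls$ by itself, indexed by $s\in\{0,1\}^\N$, which are pairwise non-isomorphic as contraction groups. Their proof needs the isomorphisms to intertwine the automorphisms, as this makes the induced maps on kernel and quotient $K$-linear. They later showed that locally pro-$p$ contraction groups are nilpotent \cite{GW3} (see \cite{Bea} for a shorter proof). Carter \cite{Car} and Caprace and Carter \cite{CC} investigated the type~I property, which tells some of the $H_s$ apart as topological groups.

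We determine for which modules there are many groups, whether they remain distinct without the automorphism, and whether they can be classified. Two topological groups are \emph{locally isomorphic} if they have isomorphic open subgroups. An isomorphism relation is \emph{smooth} if it has a complete real-valued Borel invariant (see \ref{borel}).\\[4mm]
{\bf Theorem A.} \emph{Let $n\in\N$.}
\begin{itemize}
\item[(a)] \emph{Suppose that $n$ is squarefree and that, for each prime $q\mid n$, at most one prime $p\mid n$ satisfies $p\equiv1\pmod q$. Then every torsion contraction group of module $n$ is isomorphic to $F\ls$ for a group $F$ of order $n$, which is unique up to isomorphism.}
\item[(b)] \emph{For every other $n$, there are $2^{\aleph_0}$ torsion contraction groups of module~$n$, no two of which are locally isomorphic or isomorphic as abstract groups. If $n=p^2$, they are central extensions of $K$ by $K$.}
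\item[(c)] \emph{Isomorphism of torsion contraction groups of module $n$ is smooth if and only if $n$ is cube-free. If $n$ is not cube-free, then every Borel invariant takes the same value on $2^{\aleph_0}$ groups, no two of which are locally isomorphic.}
\end{itemize}
Thus there are two groups of module $6$, a classifiable continuum of module $4$ or~$30$, and an unclassifiable continuum of module~$8$. For the groups $H_s$ themselves we have a sharper result. Put $E_s:=\{\pm u\colon s_u=1\}\sub\Z$.\\[4mm]
{\bf Theorem B.} \emph{Let $r\neq s$ in $\{0,1\}^\N$.}
\begin{itemize}
\item[(a)] \emph{If $p$ is odd, then $H_r$ and $H_s$ are not locally isomorphic.}
\item[(b)] \emph{If $p=2$ and $H_r$, $H_s$ are locally isomorphic, then they are isomorphic as topological groups, and $E_r$, $E_s$ are periodic. Such pairs exist.}
\end{itemize}
For module $p^2$ the classification is explicit. Given a null sequence $a=(a_m)_{m\geq0}$ in $K$, let $\omega_a\colon K\times K\to K$ be the continuous alternating biadditive map with $\omega_a(t^i,t^{i+m})=t^ia_m$ for $m\geq1$. For $b=\sum b_it^i$, put $q_a(b):=a_0b$ if $p$ is odd, and $q_a(b):=a_0b+\sum_{i<k}b_ib_kt^ia_{k-i}$ if $p=2$.\\[4mm]
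{\bf Theorem C.} \emph{For each null sequence $a$ there is a central extension $G_a$ of $K$ by $K$, unique up to equivalence, with commutator map $\omega_a$ and $p$-th power map $q_a$. Every torsion contraction group of module $p^2$ is isomorphic to some $G_a$. Moreover, $G_a\cong G_{a'}$ as contraction groups if and only if there are $b,c\in K^\times$ with}
\[
a_0'=c\,q_a(b)\quad\mbox{\emph{and}}\quad a'_m=c\,\omega_a(b,t^mb)\;\;\mbox{\emph{for all $m\geq1$.}}
\]
{\bf Structure of the article.} Section~\ref{secprel} lists the results we use, and Section~\ref{secext} proves Theorem~C. In Section~\ref{secloc} we introduce local invariants and prove Theorem~A(b). Section~\ref{secrig} shows that a local isomorphism between groups like the $H_s$ gives rise to a periodic permutation of coordinates. This yields Theorem~B and the negative part of Theorem~A(c). Section~\ref{seccube} describes the groups of cube-free module and proves Theorem~A(a). Section~\ref{secsmooth} completes the proof of Theorem~A(c), and Section~\ref{secopen} records what remains open.

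\section{Preliminaries and notation}\label{secprel}
From now on, \emph{contraction group} means locally compact torsion contraction group. We write $\alpha$ for all the contractive automorphisms (or $t$, in additive notation). A \emph{morphism} is a continuous homomorphism commuting with them. A subgroup $H$ is \emph{stable} if it is closed and $\alpha(H)=H$, and \emph{$\alpha$-invariant} if $\alpha(H)\sub H$. We put $O:=\bF_p\ps$, and write $K_p$ and $O_p$ if the prime must be named. For a $p$-group $P$, let $\Fr(P)$ be the closed subgroup generated by the commutators and $p$-th powers.
\begin{numba}\label{facts1}
We use the following from \cite[Theorems~A and~3.3, Proposition~3.1, Corollaries~3.2 and~3.6]{GW1}. A contraction group has a composition series of stable subgroups with factors $F_i\ls$, where the $F_i$ are finite simple groups. Its module is $\prod|F_i|$, so its exponent divides its module. Morphisms have closed image and are open onto the image. The product of two stable subgroups is stable if one normalizes the other. If $H$ is a compact $\alpha$-invariant subgroup, then $\bigcup_k\alpha^{-k}(H)$ is stable and contains $H$ as an open subgroup.
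\end{numba}
\begin{numba}\label{facts2}
By \cite[Theorems~A(c) and~D]{GW2}, a nilpotent contraction group is the direct product of stable $p$-groups, and an abelian one is of the form $F\ls$. Morphisms $K^d\to K^{d'}$ are $K$-linear, and the stable subgroups of $K^d$ are its subspaces. Central extensions are classified by continuous equivariant $2$-cocycles modulo coboundaries \cite[Appendix~A]{GW2}. A contraction group which is a $p$-group is nilpotent \cite{GW3}.
\end{numba}
\begin{numba}\label{borel}
Let $X:=(\Z/n\Z)\ls$ and $X^0:=(\Z/n\Z)\ps$, regarded as topological spaces. Let $\cG_n$ be the set of continuous group laws on $X$ of exponent dividing~$n$ for which the shift is an automorphism and $X^0$ is a subgroup with $[X^0:tX^0]=n$. This is a Borel subset of the Polish space $C(X\times X,X)$. Each contraction group $G$ of module $n$ is represented in $\cG_n$. Indeed, if $h_0=e,\dots,h_{n-1}$ represent the cosets of $\alpha(U)$ in $U$, then $(x_k)\mapsto\prod_k\alpha^k(h_{x_k})$ is an equivariant homeomorphism $X\to G$ (cf.\ \cite[Section~3]{GW2}). A \emph{Borel invariant} is a Borel map $\cG_n\to\R$ which is constant on the isomorphism classes of contraction groups.
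\end{numba}

\section{Extensions of $K$ by itself}\label{secext}
{\bf Proof of Theorem C.} A group of module $p^2$ is nilpotent, so its centre contains a stable copy of $K$. Hence it is a central extension of $K$ by $K$. Given such an extension, with cocycle $\eta$, lift $1\in K$ to an element $x$ and put
\[
a_0:=x^p=\sum_{i=1}^{p-1}\eta(i,1),\qquad a_m:=[x,\alpha^m(x)]=\eta(1,t^m)-\eta(t^m,1).
\]
This is a null sequence which depends additively on the class of~$\eta$. If $a=0$, then $x$ lies in a stable abelian subgroup and has order $p$. By \cite[Lemma~5.4]{GW2}, some morphism takes $1\in K$ to $x$, so the extension splits.

Every null sequence $a$ occurs, namely for $\eta=a_0\beta_0+\sum_{m\geq1}a_m\beta_m$. Here $\beta_m(x,y):=\sum_ix_iy_{i+m}t^i$ for $m\geq1$ (see \cite[Section~7]{GW2}), and $\beta_0$ is the carry cocycle of $(\Z/p^2\Z)\ls$. Expanding commutators and powers of products $\prod\alpha^i(x)^{b_i}$ gives $\omega_a$ and~$q_a$.

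The group $G_a$ is elementary abelian only for $a=0$. Otherwise $\Fr(G_a)$ is the kernel of the extension. An isomorphism then induces $K$-linear maps on kernel and quotient, and changing the two identifications with $K$ changes $a$ by the stated formula.\Punkt

\section{Local and abstract isomorphisms}\label{secloc}
\begin{numba}\label{setting}
Let $V$ and $W$ be spaces of formal series over $\bF_p$ with supports bounded below. Write $v(x)$ for the least index in the support of $x$, and $V_m$, $W_m$ for the subgroups given by $v\geq m$. We consider central extensions $G$ of $V$ by $W$ whose commutator map $\omega\colon V\times V\to W$ has two properties:
\begin{itemize}
\item[(N1)] There is $c$ such that, for each $x\neq0$, some $y$ satisfies $v(y)\geq v(x)-c$ and $\omega(x,y)\neq0$.
\item[(N2)] For each $m$, the closed subgroup generated by $\omega(V_m,V_m)$ is open.
\end{itemize}
Primes will refer to a second such group $G'$.
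\end{numba}
\begin{la}\label{germ}
Let $A$, $A'$ be abelian contraction groups. If $G\times A$ and $G'\times A'$ are locally isomorphic, then we can identify $V$ with $V'$ and $W$ with $W'$ as topological groups so that $\omega=\omega'$ on $U\times U$, for some compact open subgroup $U\sub V$.
\end{la}
\begin{proof}
By (N1), the centre of $G\times A$ is $W\times A$, and every sufficiently small element which commutes with a given identity neighbourhood is central. Hence, if we restrict a local isomorphism to a small compact open subgroup $P$, it and its inverse take central elements to central elements. It thus induces an isomorphism from the image $U$ of $P$ in $V$ onto a compact open subgroup of $V'$. It also restricts to an isomorphism from $\overline{[P,P]}$, which is open in $W$ by (N2), onto an open subgroup of $W'$. Extend both maps using discrete complements, which have countably infinite dimension.
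\end{proof}
For $r\in\N_0$ and a compact open subgroup $\Lambda\sub V$, define
\[
\Phi_r(\Lambda):=\bigcap\{\ker\chi\colon\;\mbox{$\chi\circ\omega$ has rank at most $2r$ on $\Lambda$}\},
\]
where $\chi$ ranges over the continuous homomorphisms $W\to\bF_p$. (The forms $\chi\circ\omega$ also underlie \cite{CC}.) Note that $\Phi_r(\Lambda)$ increases with $\Lambda$. In the situation of Lemma~\ref{germ}, $\omega$ and $\omega'$ give the same $\Phi_r(\Lambda)$ for $\Lambda\sub U$. We write $\chi_j$ for the $j$-th coordinate on $W$. The \emph{level} of $\chi\neq0$ is the largest $j$ with $\chi(W_j)\neq0$.
\begin{prop}\label{square}
Theorem {\rm A(b)} holds if $p^2\mid n$ for some prime $p$.
\end{prop}
\begin{proof}
For real $\gamma\geq1$, put $u_r:=4^{\lfloor\gamma(r+1)\rfloor}$ and $T:=\{u_r\colon r\in\N_0\}$. Let $G:=G_a$, where $a_1=1$, $a_u=t^{2u}$ for $u\in T$, and all other terms vanish. Let $A$ be abelian of module $n/p^2$. We show that $G\times A$ determines~$\gamma$. By inspection,
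\begin{equation}\label{fc}
\omega(V_m,V)\sub W_{m-1},\qquad v(\omega(x,t^{v(x)+1}))=v(x)\;\;\mbox{for $x\neq0$.}
\end{equation}
If $x_m:=\sum_{i\geq m}t^i$, then $v(\omega(x_m,t^k))=k-1$ for $k>m$. Hence $\omega(x_m,V_{m+1})=W_m$. In particular, (N1) and (N2) hold, and $[G,G]=W$.

Let $\chi$ have level $j$, and let $k$ be the number of $u\in T$ with $j-2u\geq m$. For these $u$, consider the basis vectors $t^{j-2u}$ and $t^{j-u}$. Exponents belonging to different $u$ never differ by a power of~$4$. So $\chi\circ\omega$ is non-degenerate on the span of these vectors, and has rank at least $2k$ on $V_m$. For $\chi=\chi_j$, the rank is at most $2k+2$. Therefore
\[
W_{m+2u_r}\sub\Phi_r(V_m)\sub W_{m+2u_{r-1}}\quad\mbox{for $r\geq1$.}
\]
Suppose that $G$ and $G'$ satisfy the conclusion of Lemma~\ref{germ}, and choose $V_m\sub V'_{m'}\sub U$. Then $W_{m+2u_r}\sub W'_{m'+2u'_{r-1}}$ for all $r$. Comparing Haar measures, we see that $u'_{r-1}-u_r$ is bounded above. So $\gamma'\leq\gamma$, and $\gamma=\gamma'$ by symmetry. This settles the local case.

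An abstract isomorphism $G\times A\to G'\times A'$ induces group isomorphisms $\phi\colon V\to V'$ and $\psi\colon W\to W'$ which intertwine $\omega$ and $\omega'$. The subgroup $\psi^{-1}(\omega'(x_m,V'))=\omega(\phi^{-1}(x_m),V)$ is $\sigma$-compact and has countable index in~$W$. By Baire's theorem, it is open. As $\omega'(x_m,V')\sub W'_{m-1}$, the map $\psi$ is continuous. If $\psi(W_{l-1})\sub W'_m$, then $\phi(V_l)\sub V'_m$ by (\ref{fc}), so $\phi$ is continuous too. The same holds for the inverses, and again $\gamma=\gamma'$.
\end{proof}
{\bf Proof of Theorem A(b), completed.} Let $n$ be squarefree, with prime divisors $q$ and $p\neq\ell$ such that $p\equiv\ell\equiv1\pmod q$. Pick $\zeta\in\bF_p^\times$ and $\xi\in\bF_\ell^\times$ of order~$q$. For $\gamma\geq1$, put $u_r:=\lfloor\gamma r\rfloor$, $T:=\{u_r\colon r\in\N_0\}$ and $f:=\sum_{u\in T}t^u\in K_q$. Let $x\in K_q$ multiply the $l$-th coordinate of $K_p$ by $\zeta^{x_l}$, and that of $K_\ell$ by $\xi^{(fx)_l}$. Put
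\[
G:=((K_p\times K_\ell)\rtimes K_q)\times A,
\]
with $A$ abelian of module $n/p\ell q$. Let $\theta$ be a local or abstract isomorphism from $G$ to the group $G'$ with parameter $\gamma'$.

The coordinate lines of $K_p$ and $K_\ell$ are the only normal subgroups of order $p$ and $\ell$, since their characters are distinct. Likewise, they are the only such subgroups of $t^NO_p$ and $t^NO_\ell$ which are normalized by $t^NO_q$. So $\theta$ maps the $l$-th lines of $K_p$ and $K_\ell$ to lines with indices $\pi(l)$ and $\sigma(l)$. This holds for all $l$ in the abstract case, and for large $l$ in the local case.

The element $t^k\in K_q$ acts non-trivially on just one line of $K_p$. Hence the $K_q$-component of $\theta(t^k)$ is a non-zero multiple of $t^{\pi(k)}$. (In the local case, take $k$ large; then this component is small, and so is determined by its action on lines of large index.) Looking at the action on $K_\ell$, we obtain
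\begin{equation}\label{graph}
l-k\in T\iff\sigma(l)-\pi(k)\in T'\quad\mbox{for all $k,l\geq a$,}
\end{equation}
for some $a$. The sets $\pi([a,\infty))$ and $\sigma([a,\infty))$ are bounded below. In the local case this follows from continuity. In the abstract case, consider the action of $\theta(\sum_{k\geq a}t^k)$ on $K_p$, and note that $\sigma(l)\geq\pi(l)$ by (\ref{graph}). Using $\theta^{-1}$, we see that both sets contain a half-line.

Let $b:=\min\pi([a,\infty))$. If $l\geq a+u_r$, then $l-k\in T$ for more than $r$ integers $k\geq a$, whence $\sigma(l)\geq b+u_r'$. So at most $u_r$ elements of $\sigma([a,\infty))$ lie below $b+u'_r$. Thus $u'_r-u_r$ is bounded above, and $\gamma=\gamma'$ by symmetry.\Punkt

\section{Rigidity of the groups $H_s$}\label{secrig}
We treat two cases together:
\[
\kappa=1,\quad I=J=\Z;\qquad\mbox{or}\qquad\kappa=2,\quad I=\Z+\tfrac12,\quad J=2\Z.
\]
Let $V$ and $W$ consist of the series $\sum_{i\in I}x_ie_i$ and $\sum_{j\in J}w_jz_j$ with supports bounded below, and let $\alpha$ raise all indices by $\kappa$. Given a non-empty set $R\sub I$ with $R\cap-R=\emptyset$, let $H(R)$ be the central extension with the cocycle
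\[
\eta_R(x,y):=\sum_{j\in J}\sum_{u\in R}x_{j-u}\,y_{j+u}\,z_j.
\]
It has module $p^{\kappa+1}$. The group $H_s$ of \cite[Section~8]{GW2} is $H(R)$ with $\kappa=1$ and $R=\{u\colon s_u=1\}$, except that $H_0$ is abelian.

Put $E:=R\cup-R$ and $\ve:=1_R-1_{-R}\colon I\to\bF_p$, and let $S=\{u_0<u_1<\cdots\}$ be the set of positive elements of~$E$. Then
\[
\omega(e_{j-u},e_{j+u})=\ve(u)z_j\quad\mbox{for $j\in J$ and $u\in I$,}
\]
and all other pairs of basis vectors commute. Thus $v(\omega(x,y))\geq\frac12(v(x)+v(y))$. Every $i\in I$ has the form $j\pm u_0$, which gives (N1); and (N2) is clear.

Let $\chi$ have level $j$, and let $k$ be the number of $u\in S$ with $j-u\geq m$. The matrix of $\chi\circ\omega$ on the corresponding $2k$ vectors $e_{j\pm u}$ is anti-triangular and invertible. So the rank on $V_m$ is at least $2k$, with equality for $\chi_j$. Hence
\begin{equation}\label{phi}
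\Phi_r(V_m)=W_{m+u_r}\;\;\mbox{if $r<|S|$,}\qquad\Phi_r(V_m)=0\;\;\mbox{otherwise.}
\end{equation}
Now assume that $H(R)\times A$ and $H(R')\times A'$ are locally isomorphic, with the same $\kappa$ and with $A$, $A'$ abelian. We make the identifications of Lemma~\ref{germ}. By (\ref{phi}), $|S|=|S'|$. If $\kappa=2$, we assume that $S$ meets both classes of $I$ modulo~$2$ in infinite sets.
\begin{la}\label{control}
There is a set $\cN\sub\R$, unbounded above, such that for each $L\in\N_0$ some $c$ satisfies
\[
W'_{N+c}\sub W_N\sub W'_{N-c}\quad\mbox{for all $N\in\cN+L$.}
\]
If $S$ is finite, then also $\min S+\max S=\min S'+\max S'$.
\end{la}
\begin{proof}
Let $S$ be infinite, and fix $V_b\sub V'_{b'}\sub U$. Given $L$, choose $a$ with $V'_a\sub V_{b+L}$. By (\ref{phi}),
\[
W'_{a+u'_r}\sub W_{b+L+u_r}\sub W'_{b'+u'_r}\quad\mbox{for all $r$.}
\]
Comparing Haar measures shows that $u_r-u_r'$ is bounded. Take $\cN:=b+S$.

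Let $S$ be finite, so that $\kappa=1$. Put $w:=\max S$ and $h:=u_0+w$. Suppose that $V_a\sub V'_b$ and $V'_{b-2w'}\sub U$. Then $W_{a+u_0}\sub W'_{b+u_0'}$ by (\ref{phi}). Let $0\neq x\in V_{a+h}$ and $i:=v'(x)$. Then $y:=e'_{i-2w'}$ lies in $U$, we have $\omega(x,y)\in W_{a+u_0}$, and $v'(\omega'(x,y))=i-w'$. Hence $i\geq b+h'$, that is, $V_{a+h}\sub V'_{b+h'}$. Iterating, we get
\[
V_{a+kh}\sub V'_{b+kh'}\quad\mbox{and}\quad W_{a+u_0+kh}\sub W'_{b+u_0'+kh'}\quad\mbox{for all $k\geq0$.}
\]
So $h'\leq h$. By symmetry, $h=h'$ and the asserted inclusions hold for all large~$N$, with a fixed $c$.
\end{proof}
\begin{prop}\label{rigid}
Suppose also that $|S|\geq2$. Then there are permutations $\pi$ of $I$ and $\sigma$ of $J$, both commuting with translation by some positive $k\in J$, and scalars $\lambda_i,\nu_j\in\bF_p^\times$, with the following properties. Put $\tau_j(u):=\pi(j+u)-\sigma(j)$. Then $\tau_j(E)=E'$ for all $j\in J$, and for all $u\in E$ we have
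\begin{align}
2\sigma(j)&=\pi(j-u)+\pi(j+u),\label{mid}\\
\ve(u)\,\nu_j&=\ve'(\tau_j(u))\,\lambda_{j-u}\lambda_{j+u}.\label{sign}
\end{align}
\end{prop}
\begin{proof}
\emph{Step 1: bases adapted to both filtrations.} As in the Bruhat decomposition, choose $f_i$ in the compact set $e_i+V_{i+1}$ with $\pi(i):=v'(f_i)$ maximal. The $\pi(i)$ are distinct: if $\pi(i)=\pi(l)$ with $i<l$, we could increase $v'(f_i)$ by subtracting a multiple of $f_l$. Each $x\in V$ has a unique expansion $\sum x_if_i$, and
\[
v(x)=\min\{i\colon x_i\neq0\},\qquad v'(x)=\min\{\pi(i)\colon x_i\neq0\}.
\]
So $\pi$ is a permutation of $I$, and each set $\pi([m,\infty))$ is bounded below and contains a half-line. Let $\lambda_i$ be the coefficient of $e'_{\pi(i)}$ in $f_i$. Define $g_j\in W$, $\sigma$ and $\nu_j$ in the same way. After rescaling, the same bases serve with the two groups interchanged, with the permutations $\pi^{-1}$ and $\sigma^{-1}$.

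Let $u\in E$, and let $j$ be so large that $f_{j\pm u}\in U$. The $g_j$-coefficient of $y:=\omega(f_{j-u},f_{j+u})$ is $\ve(u)\neq0$. Since also $y=\omega'(f_{j-u},f_{j+u})$, we get
\begin{equation}\label{ineq}
2\sigma(j)\geq2v'(y)\geq\pi(j-u)+\pi(j+u).
\end{equation}
If equality holds throughout, then computing the coefficient of $z'_{\sigma(j)}$ in $y$ in both ways gives (\ref{sign}). In particular, $\tau_j(u)\in E'$.\smallskip

\emph{Step 2: equality holds for large $j$.} Define $\delta\in\Z$ by requiring that $V_m$ and $V'_{m+\delta}$ have the same Haar measure, and define $\delta_W\in J$ likewise. Then the $l$-th smallest element of $\pi([m,\infty))$ is $m+\delta+l-1$ for all large~$l$. Put $D(i):=\pi(i)-i-\delta$. For fixed $m$ and $c$, we claim:
\begin{equation}\label{below}
\mbox{$\sum_{i\in B}D(i)$ is bounded below if $I\cap[m+c,N-c)\sub B\sub I\cap[m,N+c)$,}
\end{equation}
uniformly in $N$ and $B$. Indeed, adjoining the missing points of $[m,m+c)$ changes the sum by a bounded amount. After that, $\sum_{i\in B}i$ is within a constant of the sum of the $|B|$ smallest points of $I\cap[m,\infty)$, while $\sum_{i\in B}\pi(i)$ is at least the sum of the $|B|$ smallest points of $\pi([m,\infty))$.

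Fix $u\in S$ and a large $j_0$, and put $J_N:=J\cap[j_0,N)$. Let $N\in\cN+L$. By Lemma~\ref{control}, $\sigma(J_N)$ lies below $N+c$ and contains all points of $\sigma([j_0,\infty))$ below $N-c$. Hence $\sum_{j\in J_N}(\sigma(j)-j-\delta_W)$ is bounded, and so
\begin{align}
&\sum_{j\in J_N}\big(2\sigma(j)-\pi(j-u)-\pi(j+u)\big)\notag\\
&\qquad=2(\delta_W-\delta)|J_N|-\sum_{j\in J_N}\big(D(j-u)+D(j+u)\big)+O(1).\label{sum}
\end{align}
If $\kappa=1$, then (\ref{below}) applies to $J_N-u$ and to $J_N+u$. If $\kappa=2$, these sets are disjoint and (\ref{below}) applies to their union. So the sum on the right of (\ref{sum}) is bounded below. The terms on the left are non-negative integers, by (\ref{ineq}). Thus $\delta_W\geq\delta$. Interchanging the groups changes the signs of $\delta$ and $\delta_W$, so $\delta_W=\delta$. The left-hand side is therefore bounded, and almost all of its terms vanish.

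We have shown that, for each $u\in E$, (\ref{mid}) and (\ref{sign}) hold for all large $j$. The same is true with the two groups interchanged.\smallskip

\emph{Step 3: periodicity.} Let $B_N$ be $J_N+u$ if $\kappa=1$, and $(J_N-u)\cup(J_N+u)$ if $\kappa=2$. By (\ref{sum}) and (\ref{below}), $\sum_{i\in B_N}D(i)$ is bounded above on each set $\cN+L$. Let $N\in\cN$ and $N+u<i\leq N+u+L$. Then $i\notin B_N$, and (\ref{below}) for $B_N\cup\{i\}$ bounds $D(i)$ from below. For a suitable $L'$ depending only on $L$ and~$u$, we have $i\in B_{N+L'}$, and (\ref{below}) for $B_{N+L'}\setminus\{i\}$ bounds $D(i)$ from above. Hence $D$ is uniformly bounded on these windows of length $L$.

In each class of $I$ modulo $\kappa$, choose $u\in S$ with $u>u_0$. For large $j$, (\ref{mid}) gives
\[
D(j+u)=D(j+u_0)+D(j-u_0)-D(j-u).
\]
So, far to the right, the values of $D$ on a long enough window determine all later values. Two of our windows carry the same values and differ by a translation through some positive $k\in J$. Therefore $D(i+k)=D(i)$ for all large~$i$. By (\ref{mid}), $\sigma(j)-j$ eventually has period $k$ as well.

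Replace $\pi$ and $\sigma$ by the maps which agree with them far to the right and commute with translation by $k$. These are again permutations. Replace $\lambda_i$ and $\nu_j$ by pointwise limits of $\lambda_{i+N}$ and $\nu_{j+N}$ along a sequence of multiples $N\to\infty$ of~$k$. Then (\ref{mid}) and (\ref{sign}) hold for all $j$, and $\tau_j(E)\sub E'$. The statement for $\pi^{-1}$ and $\sigma^{-1}$ gives the reverse inclusion.
\end{proof}
{\bf Proof of Theorem B.} Only $H_0$ has an abelian open subgroup. So let $\kappa=1$, $R=S$ and $R'=S'$, with $S\neq S'$. Lemma~\ref{control} excludes $|S|=1$, so Proposition~\ref{rigid} applies. Put $d(i):=\pi(i)-i$ and $d_W(j):=\sigma(j)-j$. By (\ref{mid}), these periodic functions have the same mean. Hence, for every $u\in\Z$, both $\tau_j(u)-u$ and $\tau_j^{-1}(u)-u$ have mean zero as functions of $j$.

Form a graph on two copies of $\Z$ by joining $u$ in the first copy to each $\tau_j(u)$ in the second. Translation by $k$ preserves the graph, and $E\sqcup E'$ is a union of components.

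Suppose that one of these components is finite, and take a vertex in it with the largest value $u$. As the means vanish, $\tau_j(u)=u$ for all $j$, that is, $d_W(j)=d(j+u)$. So $d^2$ and $d_W^2$ have the same mean. For any $w\in E$, summing over a period and using (\ref{mid}) gives
\[
\sum_j\big(d(j-w)-d(j+w)\big)^2=4\sum_jd(j)^2-4\sum_jd_W(j)^2=0.
\]
Thus $\tau_j(w)=w$ for all $w\in E$, and $E=E'$, a contradiction.

So every component in $E\sqcup E'$ is infinite. It then contains two vertices of the same copy which are congruent modulo $k$, and hence is invariant under a non-zero translation. There are only finitely many components up to translation by $k$. After replacing $k$ with a multiple, all components in $E\sqcup E'$ have period $k$. In particular, $E$ and $E'$ are periodic.

(a) Let $p$ be odd and $u\in S$. For all large $l$, we have $u+lk\in S$ and $\tau_j(u+lk)>0$ for every $j$. So (\ref{sign}) gives
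\begin{equation}\label{lam}
\lambda_{j-u-lk}\,\lambda_{j+u+lk}=\nu_j\quad\mbox{for all $j$.}
\end{equation}
The left-hand sides for $l$ and $l+1$ agree for all $j$ if and only if $2u+(2l+1)k$ is a period of $i\mapsto\lambda_{i+k}/\lambda_i$. This holds for all large $l$, and hence for all $l\in\Z$. So (\ref{lam}) holds for $l=0$, and (\ref{sign}) shows that $\ve'(\tau_j(u))=1$. As $p$ is odd, $\tau_j(S)\sub S'$. By (\ref{mid}), also $\tau_j(-S)\sub-S'$. Thus $S\sqcup S'$ is a union of components, and hence is invariant under $k\Z$. This is absurd.

(b) Let $p=2$. The maps $e_i\mapsto e_{\pi(i)}$ and $z_j\mapsto z_{\sigma(j)}$ define topological automorphisms of $V$ and $W$ which intertwine $x\mapsto\eta_S(x,x)$ and $x\mapsto\eta_{S'}(x,x)$. After this change of coordinates, the two cocycles differ by a continuous alternating biadditive map $\beta$. This is the coboundary of the continuous map $x\mapsto\sum_{i<l}x_ix_l\beta(e_i,e_l)$. So the groups are topologically isomorphic.

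For an example, let $E$ consist of the integers $\equiv\pm1\pmod8$, and $E'$ of those $\equiv\pm3\pmod8$. Put $\sigma(j):=j+4$. Put $\pi(i):=i+8$ if $i\equiv2,3\pmod4$, and $\pi(i):=i$ otherwise. For odd $u$, exactly one of $j\pm u$ is moved by $\pi$. So (\ref{mid}) holds and $\tau_j(E)=E'$, and the preceding paragraph applies.\Punkt

\noindent
{\bf Proof of Theorem A(c) when $p^3\mid n$.} Let $\kappa=2$, and let $A$ be abelian of module $n/p^3$. For non-empty $Y\sub\Z$, put $G_Y:=H(2Y+\frac12)\times A$. The coordinates make $Y\mapsto G_Y$ a continuous map into $\cG_n$. Send $e_i$ to $e_{i+2}$ if $i\in2\Z+\frac12$, send $e_i$ to $e_{i-2}$ otherwise, and fix $W$ and $A$. This is an isomorphism of contraction groups $G_Y\to G_{Y+1}$.

The shift on $\{0,1\}^\Z$ is topologically transitive. So every Borel invariant is constant on a comeagre set of parameters $Y$ (see \cite[8.46]{Kec}). We may assume that all of these are unbounded above and below, so that Proposition~\ref{rigid} applies. If $G_{Y'}$ is locally isomorphic to $G_Y$, then $E'=\tau_0(E)$, and there are only countably many possible maps $\tau_0$. Hence the comeagre set represents $2^{\aleph_0}$ local isomorphism classes.\Punkt

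\section{Groups of cube-free module}\label{seccube}
All actions of one contraction group on another are assumed to be continuous, by automorphisms, and to satisfy $\alpha(g).\alpha(x)=\alpha(g.x)$.\\[3mm]
{\bf Actions on abelian groups}
\begin{la}\label{lattice}
Let $Q$ act on an abelian contraction group $N$ of module $p^d$. There are a group $F=\prod\GL_{d_i}(\bF_p)$ with $\sum d_i=d$ and a morphism $Q\to F\ls$ such that every element of the kernel of order prime to $p$ acts trivially on $N$. If $d=1$, then $g^{p-1}$ acts trivially for all $g\in Q$.
\end{la}
\begin{proof}
By induction, we may assume that $N$ has no proper non-zero $Q$-invariant stable subgroup, so that $N=K^d$. We find an invariant lattice by the argument of Beaumont \cite[Section~2, Step~1]{Bea}. Let $B\sub Q$ be an $\alpha$-invariant compact open subgroup, and let $\Lambda_l$ be the largest subgroup of $O^d$ invariant under $\alpha^{-l}(B)$. It is open. As $t^{-1}\Lambda_l$ is invariant too, $\Lambda_l\not\sub tO^d$. By compactness, $\Lambda:=\bigcap_l\Lambda_l\neq0$. This is the largest $Q$-invariant subgroup of $O^d$. All $t^k\Lambda$ are $Q$-invariant, so $t\Lambda\sub\Lambda$, and $\Lambda$ is a lattice by our assumption on $N$.

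Let $\phi$ be the action on $\Lambda/t\Lambda$. The morphism $g\mapsto(\phi(\alpha^{-k}(g)))_{k\in\Z}$ describes the action on the quotients $t^k\Lambda/t^{k+1}\Lambda$, and so has the required property.

If $d=1$, the kernel acts through a $p$-group $P$. Since $K\rtimes P$ is nilpotent by \ref{facts2}, $P$ fixes a non-zero stable subgroup, which must be $K$.
\end{proof}
\begin{la}\label{coprime}
Assume also that $Q$ has no elements of order $p$. Then
\[
N=C\oplus M\ls,
\]
where $C$ is the group of fixed points and $M$ is a finite $Q$-submodule without trivial composition factors. If $\phi\colon Q\to\Aut(M)$ is the action on $M$, then $g$ acts on the $k$-th coordinate by $\phi(\alpha^{-k}(g))$. Every closed $Q$-invariant subgroup is preserved by the projections onto $C$ and onto the coordinates.
\end{la}
\begin{proof}
We may assume that the action is faithful. Then $Q$ embeds in $F\ls$ by Lemma~\ref{lattice}, and so has an $\alpha$-invariant compact open \emph{normal} subgroup $B$. Let $\av_k\colon N\to N$ be averaging over the pro-$p'$-group $\alpha^k(B)$. This is a continuous projection which commutes with $Q$ and preserves closed invariant subgroups. We have $\av_k\av_l=\av_{\min(k,l)}$ and $\av_{k+1}=t\av_kt^{-1}$. Moreover, $\av_kx\to x$ as $k\to\infty$.

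Put $\Lambda:=\ker\av_0$. Then $t\Lambda\sub\Lambda$ and $\bigcap_kt^k\Lambda=0$. If $\Lambda$ were not compact, rescaling an unbounded sequence in $\Lambda$ would produce a non-zero limit point in this intersection. So $\Lambda$ is compact, and $M:=(\av_1-\av_0)N\cong\Lambda/t\Lambda$ is finite by \ref{facts1}. It has no trivial composition factors, as $\av_0M=0$.

The map $\av_1-\av_0$ vanishes near $0$. Hence, for each $x$, the element $x_k:=(\av_{k+1}-\av_k)x\in t^kM$ vanishes for $k\ll0$. The eventual value of $\av_kx$ as $k\to-\infty$ is fixed by $Q$ and equals $x-\sum_kx_k$. This gives the decomposition.
\end{proof}
{\bf The structure theorem}\\[2.3mm]
A non-abelian finite simple group of cube-free order is ${\rm PSL}_2(r)$ for a prime $r\geq5$ (by the Feit--Thompson and Gorenstein--Walter theorems; see \cite{DE}). Its order is divisible by $4$, and its Schur multiplier and outer automorphism group have order~$2$.
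\begin{la}\label{simple}
A contraction group $G$ of cube-free module is soluble, or is the direct product of a soluble stable subgroup and a group $F\ls$ with $F$ non-abelian simple.
\end{la}
\begin{proof}
Suppose that $F\ls$ is a composition factor. Then all others are abelian and have odd module. We first show, by induction, that $G$ has a stable normal subgroup $L\cong F\ls$. Let $N$ be a minimal stable normal subgroup. If $N$ is not soluble, then $N\cong F\ls$, either because $N=G$ is simple or by the inductive hypothesis for $N$.

Otherwise $N=K^d$ with $d\leq2$ and $p$ odd. Let $\widetilde L$ be the preimage of the factor $F\ls$ of $G/N$. As $\GL_2(\bF_p)$ has no non-abelian simple subgroup, Lemma~\ref{lattice} shows that the involutions of $F\ls$ act trivially on $N$. So $N$ is central in $\widetilde L$. Since $p$ does not divide the order of the Schur multiplier, each coordinate copy of $F$ lifts uniquely. The lifts are perfect and commute modulo the centre, so they commute. They are shifted by $\alpha$, and thus define a splitting morphism. Its image $L$ is the closed commutator subgroup of $\widetilde L$, which is normal in $G$.

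Now $G$ permutes the coordinate copies $F_k$ in $L$, with open stabilizers. Let $B$ be an $\alpha$-invariant compact open subgroup. If $g\in B$ carried $F_k$ to $F_l$ with $l>k$, then $\alpha^i(g)\in B$ would carry $F_{k+i}$ to $F_{l+i}$ for all $i\geq0$. This would give an infinite $B$-orbit. So $B$, and hence $G$, normalizes every $F_k$. Each $g\in G$ acts on $F_k$ by an inner automorphism, as $G/L$ has odd exponent. It acts trivially for $k\ll0$, as $\alpha^{-k}(g)\to e$. Thus $G=L\times C_G(L)$.
\end{proof}
A group of class $2$ and odd exponent becomes abelian under the \emph{Baer sum} $x+y:=xy[y,x]^{1/2}$ (see \cite{Bae}). Homomorphisms respect this operation.
\begin{prop}\label{tower}
Let $G$ be soluble, of cube-free module. Then $G=P_1\cdots P_m$ for non-trivial stable $p_i$-subgroups $P_i$, with distinct primes $p_i$, such that $Q_i:=P_{i+1}\cdots P_m$ normalizes $P_i$. For each $i$, one of the following holds:
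\begin{itemize}
\item[\rm(i)] $Q_i$ centralizes $P_i$. We put $C_i:=P_i$ and $M_i:=0$.
\item[\rm(ii)] $P_i$ is abelian, and $P_i=C_i\oplus M_i\ls$ as in Lemma~{\rm\ref{coprime}}.
\item[\rm(iii)] $P_i$ is non-abelian and $p_i$ is odd. Under the Baer sum, $P_i=M_i\ls$ as in Lemma~{\rm\ref{coprime}}, and $C_i=0$. Given $M_i$, only countably many group laws on $M_i\ls$ can occur.
\end{itemize}
\end{prop}
\begin{proof}
Let $G\neq\{e\}$, and let $N$ be a maximal nilpotent stable normal subgroup. It contains its centralizer. For otherwise, solubility would give a stable normal subgroup $N_1$ of $G$ with $Z(N)<N_1\leq C_G(N)$ and $N_1/Z(N)$ abelian, and $NN_1$ would be nilpotent.

We claim that some primary factor $P\neq\{e\}$ of $N$, for a prime $p$, has the property that $G/P$ has module prime to $p$. This is clear if some factor has module $p^2$. Otherwise all factors are of the form $K_q$. By Lemma~\ref{lattice}, the exponent of $G/N$ then divides the product of the numbers $q-1$, and we take for $p$ the largest $q$.

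Let $B$ be an $\alpha$-invariant compact open subgroup. By the profinite Schur--Zassenhaus theorem (see \cite[Section~2.3]{Wil}), $B\cap P$ has a closed complement $H$ in $B$, and $\alpha(H)\sub bHb^{-1}$ for some $b\in B$. The element $g:=\lim_k\alpha^k(b)\cdots\alpha(b)b$ satisfies $\alpha(g)b=g$, so $gHg^{-1}$ is $\alpha$-invariant. By \ref{facts1}, $\bigcup_k\alpha^{-k}(gHg^{-1})$ is a stable complement to $P$. The $P_i$ are now obtained by induction.

It remains to treat a non-abelian $P:=P_i$ on which $Q:=Q_i$ acts non-trivially. Here $W:=\overline{[P,P]}$ and $V:=P/W$ are both isomorphic to~$K$. The action on $V$ is non-trivial. For otherwise it would be trivial on $W$, and hence on $P$ by coprimality. By Lemma~\ref{coprime}, $Q$ acts on $V$ diagonally, by non-trivial characters $\rho_k=\rho\circ\alpha^{-k}$ with values in $\bF_p^\times$. In particular, $p$ is odd.

Fix an $\alpha$-invariant compact open subgroup $B\sub Q$. Define the depth of a non-trivial character as the largest $l$ for which it is non-trivial on $\alpha^l(B)$. The depth of $\rho_k$ is $k$ plus a constant, and a product of two characters of different depths has the larger depth.

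Let $e_k$ be the basis of $V$. The commutator $\omega(e_0,e_l)$ is non-zero for some $l>0$, and transforms by $\rho_0\rho_l\neq1$. So $Q$ also acts on $W$ by distinct non-trivial characters $\rho'_j$, and $\omega(e_0,e_l)$ lies on the $j$-th line, where $\rho_j'=\rho_0\rho_l$. If a second pair $(l',j')$ occurs, then $\rho_{-j}\rho_{l-j}=\rho_{-j'}\rho_{l'-j'}$. Comparing depths gives first $l-j=l'-j'$, and then $j=j'$. So $l$ is unique.

Lemma~\ref{coprime} for the Baer sum now gives $P=M\ls$ and $W=(M\cap W)\ls$. The commutator map, and hence the group law, is determined by $M\cap W$, $l$, $j$ and a scalar.
\end{proof}
We write $\phi_i\colon Q_i\to\Aut(M_i)$ for the action on $M_i$. Note that $M_i\ls$ is topologically generated by the elements $g.x-x$ with $g\in Q_i$. It therefore dies in every nilpotent Hausdorff quotient of $Q_{i-1}=P_iQ_i$.\\[3mm]
{\bf Proof of Theorem A(a).} As $4\nmid n$, the group $G$ is soluble. Each $P_i\cong K_{p_i}$ equals either $C_i$ or $M_i\ls$. Each $\phi_h$ is a character, and so is trivial on the groups $M_i\ls$. It can be non-trivial on $C_i$ only if $p_h\equiv1\pmod{p_i}$. By hypothesis, each $C_i$ therefore acts on at most one $P_h$.

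A non-trivial character of $C_i=K_{p_i}$ has the form $x\mapsto\zeta^{(ax)_0}$ with $a\neq0$. After multiplying by $a$, it depends only on the $0$-th coordinate. All actions are then coordinatewise, so $G\cong F\ls$ with $|F|=n$.

A group of squarefree order is a semidirect product of two cyclic groups. Under our hypothesis on $n$, it is thus determined by the set of products $pq$ of two primes which occur as orders of non-abelian subgroups. This set is the same for $F$ and $F\ls$, which proves uniqueness.\Punkt

\section{Classification in the cube-free case}\label{secsmooth}
\begin{numba}\label{codes}
A \emph{marking} of a contraction group $C$ is a set $\cK$ of proper open normal subgroups of finite index which is a finite union of $\langle\alpha\rangle$-orbits. Let $U$ be an $\alpha$-invariant compact open subgroup. Each orbit has exactly one member $D$ with $\alpha(U)\sub D$ and $U\not\sub D$. List these members as $D_1,\dots,D_k$.

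Let $U^{[m]}$ be the normal closure of $\alpha^m(U)$ in $U$. Equip the finite group $U/U^{[m]}$ with the endomorphism induced by $\alpha$, and with the images of $\alpha^l(D_i)\cap U$ for $1\leq i\leq k$ and $0\leq l\leq m$. The sequence of isomorphism types of these finite structures is the \emph{code} associated with $U$ and the listing. We view it as an element of $\N^\N$.

The $U^{[m]}$ form a basis of identity neighbourhoods, and an isomorphism at stage $m+1$ induces one at stage $m$. So, by K\"onig's lemma, equal codes yield an isomorphism $U\to U'$ which commutes with $\alpha$ and respects the listed subgroups. It extends to an isomorphism of marked contraction groups.

In particular, two elements of $\cG_n$ are isomorphic if and only if they have equal codes, with $\cK=\emptyset$, for some choice of the subgroups $U$. As $X$ has only countably many compact open subsets, isomorphism is a Borel relation on $\cG_n$.
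\end{numba}
\begin{la}\label{canon}
To each marked contraction group $(C,\cK)$ of module dividing $p^2$, one can assign a non-empty set $\cU$ of $\alpha$-invariant compact open subgroups, compatibly with isomorphisms, which consists of finitely many orbits under the automorphism group of $(C,\alpha,\cK)$.
\end{la}
\begin{proof}
If the module is at most $p$, take all such subgroups. Let the module be $p^2$. For $D\in\cK$, put $N_D:=\bigcap_{l\in\Z}\alpha^l(D)$. This is the kernel of a morphism $C\to(C/D)\ls$. If $N_D=\{e\}$, then $\bigcap_{l\leq0}\alpha^l(D)$ is compact, open and $\alpha$-invariant. If this happens for some $D$, let $\cU$ consist of these subgroups. Otherwise all $N_D$ have module $p$, and there are two cases.

Suppose that $C=K^2$, so that the $N_D$ form a finite set of lines. If there are at least three, take the lattices $\Lambda$ for which some three of the lines have distinct images in $\Lambda/t\Lambda$. Each triple determines $\Lambda$ up to a power of $t$. If there are two lines, take the lattices which are the sum of their intersections with them. If there are fewer, take all lattices. With at most two lines, the linear maps which preserve each $N_D$ and act on $K^2/N_D$ as a power of $t$ preserve $\cK$ and are transitive on $\cU$.

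Suppose that $C$ is not elementary abelian. Then $W:=\Fr(C)$ is its only stable normal subgroup of module $p$, so all members of $\cK$ contain $W$. Take the subgroups $U$ with $U\cap W=\Fr(U)$. These are exactly the closed subgroups $U_x$ generated by $\{\alpha^l(x)\colon l\geq0\}$, where $x$ lifts a power of $t$ in $C/W\cong K$. The maps $g\mapsto g\cdot\lambda\bar g$ with $\lambda\in K$, where $\bar g\in K$ is the image of $g$ and $\lambda\bar g$ is viewed in $W$, are automorphisms preserving $\cK$. Together with $\alpha$, they permute the lifts $x$ transitively.
\end{proof}
{\bf Proof of Theorem A(c), completed.} Let $n$ be cube-free. We construct an invariant which determines a group up to countably many possibilities, and then deduce smoothness. By Lemma~\ref{simple}, the first task reduces to the soluble factor. So let $G=P_1\cdots P_m$ be as in Proposition~\ref{tower}. Let $\cK_i$ consist of the proper subgroups of $C_i$ of the form
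\[
C_i\cap\alpha^l(\ker\rho),
\]
where $l\in\Z$ and $\rho$ is a composition factor of the $Q_h$-module $M_h$, for some $h<i$. This is a marking of $C_i$.\smallskip

\emph{Claim 1. The marked groups $(C_i,\cK_i)$ depend, up to isomorphism, only on $G$ and the order of the primes.}

The projections $P_i\to C_i$ combine to a morphism $G\to C_1\times\cdots\times C_m$, and this is the largest nilpotent Hausdorff quotient of $G$. The subgroups $G_h:=P_1\cdots P_h$ are determined by the order of the primes, and $P_h\cong G_h/G_{h-1}$. Thus $\Fr(P_h)$ and $P_h/\Fr(P_h)$ are canonical elementary abelian sections of $G$. By Lemma~\ref{coprime} and Maschke's theorem, the centralizers in $G$ of their non-trivial finite irreducible submodules are exactly the groups $D=G_h\,\alpha^l(\ker\rho)$, with $\rho$ a composition factor of $M_h$.

Such a $D$ is the product of the groups $D\cap P_i$, because the images of $P_i$ and $Q_i$ in $G/D$ have coprime orders. By the last assertion of Lemma~\ref{coprime}, $D\cap P_i$ projects onto $D\cap C_i$. So $\cK_i$ can be read off from the images of the groups $D$ in $C_1\times\cdots\times C_m$.\smallskip

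\emph{Claim 2. The marked groups $(C_i,\cK_i)$ determine $G$ up to countably many isomorphism types.}

There are countably many choices for the $M_i$ and for the laws in case (iii). Then $G$ is determined by the restrictions of the $\phi_h$ to $C_i$ and to $M_i\ls$, for $i>h$. By coprimality, $C_i\cap\ker\phi_h$ is an intersection of finitely many members of $\cK_i$. This leaves countably many choices for $\phi_h|_{C_i}$.

Next, put $D:=Q_i\cap\ker\phi_h$. Then $\phi_h$ kills $g.x-x$ for all $g\in D$ and $x\in M_i\ls$. Hence it kills $t^kM_i$, unless $D$ has a non-zero fixed point there. In that event, $\rho\circ\alpha^{-k}$ factors through the finite group $Q_i/D$ for some composition factor $\rho$ of $M_i$. The representations $\rho\circ\alpha^{-k}$ have distinct kernels for distinct~$k$, since a proper open subgroup cannot be preserved by a non-zero power of $\alpha$. So $\phi_h$ kills $t^kM_i$ for all but finitely many $k$. This leaves countably many choices for its restriction to $M_i\ls$, and Claim~2 follows.\smallskip

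For $G\in\cG_n$, consider all tuples consisting of an order of the primes which occurs in Proposition~\ref{tower}, and, for each $i$, a code of $(C_i,\cK_i)$ formed with a subgroup from Lemma~\ref{canon}. By Claim~1 and Lemma~\ref{canon}, these tuples form a finite non-empty set which depends only on the isomorphism type of $G$. Encode the tuples in $\N^\N$, and let $c(G)$ be the lexicographically least one. By \ref{codes} and Claim~2, each fibre of $c$ meets only countably many isomorphism classes.

The relation between $G$ and its tuples is analytic, since it asserts the existence of finitely many closed subgroups satisfying Borel conditions. So the preimages under $c$ of lexicographic initial segments are analytic.

Suppose that isomorphism on $\cG_n$ is not smooth. Since it is Borel, the Harrington--Kechris--Louveau theorem \cite{HKL} gives a Borel map $f\colon\{0,1\}^\N\to\cG_n$ such that $f(x)\cong f(y)$ if and only if $x$ and $y$ agree in almost all coordinates. Analytic sets have the Baire property, so $c\circ f$ is Baire measurable. It is invariant under finite changes of coordinates, and hence constant on a comeagre set (see \cite[8.46 and 21.6]{Kec}). The image of this set under $f$ meets uncountably many isomorphism classes, a contradiction.\Punkt

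\section{Open Problems}\label{secopen}
Theorem~C and the positive part of Theorem~A(c) concern isomorphism of contraction groups. By Theorem~B(b), topological isomorphism is a strictly coarser relation, and we have not classified all groups of module $p^2$ with respect to it.\\[3mm]
\emph{Question} 1. Are topological isomorphism and local isomorphism smooth when the module is cube-free? Do these two relations coincide?\\[3mm]
\emph{Question} 2. For odd $p$, are the groups $H_s$ pairwise non-isomorphic as abstract groups? The proof of Theorem~A(b) uses a different family.\\[3mm]
\emph{Question} 3. If $n$ is not cube-free, is isomorphism on $\cG_n$ Borel reducible to eventual equality of binary sequences?

\end{document}
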